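\documentclass[a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Nphi}{\mathfrak{N}_\varphi}
\newcommand{\gr}{\mathrm{gr}}

\title{A short proof that normality of weights is commutatively determined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L51, 46L05, 46L10}
\keywords{von Neumann algebras, normal weights, C$^*$-algebras, lower semi-continuous weights}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Blecher and Choi that lower semi-continuity of a weight on a C$^*$-algebra, and normality of a weight on a von Neumann algebra, can be tested on commutative subalgebras.
The second of these answers Haagerup's Problem 1.11.
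Only textbook facts are used.
In particular, the theorems of Combes and Haagerup on suprema of positive functionals are recovered and not assumed.
\end{abstract}

\maketitle

\section{Introduction}

A weight is a non-commutative integral, and the weights that are useful in practice obey some version of the monotone convergence theorem.
Blecher and Choi \cite{BC26} recently showed that it is enough to have monotone convergence for commuting elements.
The purpose of this paper is to give a simpler proof of their two main theorems, which read as follows.

\begin{theorem}\label{thm:C}
For a weight $\varphi$ on a C$^*$-algebra $A$, these four conditions are equivalent.
\begin{enumerate}
\item $\varphi(\sum_ia_i)=\sum_i\varphi(a_i)$ for every norm summable family of mutually commuting $a_i\in A_+$.
\item The same equality holds for every norm summable family in $A_+$.
\item $\varphi$ is lower semi-continuous for the norm.
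\item $\varphi$ is the pointwise supremum of the positive linear functionals it dominates.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:W}
For a weight $\varphi$ on a von Neumann algebra $M$, these five conditions are equivalent.
\begin{enumerate}
\item $\varphi(\sum_ia_i)=\sum_i\varphi(a_i)$ for every $\sigma$-weakly summable family of mutually commuting $a_i\in M_+$.
\item The same equality holds for every $\sigma$-weakly summable family in $M_+$.
\item[(2.5)] $\varphi$ is normal, that is, $\varphi(a_i)\uparrow\varphi(a)$ whenever a net satisfies $a_i\uparrow a$ in $M_+$.
\item $\varphi$ is lower semi-continuous for the $\sigma$-weak topology.
\item $\varphi$ is the pointwise supremum of the normal positive linear functionals it dominates.
\end{enumerate}
\end{theorem}

In both lists, each condition clearly implies the one above it.
The implication (3)$\Rightarrow$(4) of Theorem \ref{thm:C} is due to Combes \cite{Com68}, and the equivalence of the last four conditions of Theorem \ref{thm:W} to Haagerup \cite{Haa75}.
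Problem 1.11 of \cite{Haa75} asks whether a weight must be normal when its restrictions to commutative von Neumann subalgebras are.
It was solved in \cite{BC26}.
Blecher's appendix to \cite{BL26} also contains a solution, based on the closability and minorant results of that paper, and it treats a sequential variant which we do not discuss.
For the other two problems in \cite{Haa75}, see \cite{Cho25} and \cite{CJ26}.

We keep the plan of \cite{BC26}, which is to settle the C$^*$-algebraic case first by showing that the GNS map $\Lambda_\varphi$ is closed.
From that paper we also take the use of nested local units, of right orthogonal series with an operator Cauchy--Schwarz inequality, and of Egorov's theorem followed by exhaustion and step functions.
The simplification comes from two changes.

First, closedness is proved in \cite{BC26} by two separate inductive constructions.
One gives closability.
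The other uses closability and a support projection to approximate a limit point $x$ by elements of the form $xh_n$.
We instead splice $x$ with its approximants $x_n$, by the formula
\[c_n=xe_{n-1}+x_n(e_n-e_{n-1}).\]
The local unit $e_n$ then has to be adapted only to $x_n$, which is already in the domain of $\Lambda_\varphi$.
This is easy to arrange, and closedness follows in one step.

Second, the von Neumann algebraic argument of \cite{BC26} reduces to a semi-finite weight, applies the Combes theorem on a hereditary subalgebra, proves that the resulting functionals are normal, and proves that the subalgebra is order dense.
We need none of these steps.
We apply Egorov's theorem directly to the approximants and add up the resulting estimates by Bessel's inequality.

Section \ref{sec:detection} proves (1)$\Rightarrow$(3) in Theorem \ref{thm:C} and (1)$\Rightarrow$(2.5) in Theorem \ref{thm:W}.
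A reader who grants the theorems of Combes and Haagerup can stop there.
In Section \ref{sec:suprema}, one further lemma gives (4) in both theorems without them.

\subsection*{Preliminaries}

A \emph{weight} on a C$^*$-algebra $A$ is an additive map $\varphi:A_+\to[0,\infty]$ with $\varphi(ta)=t\varphi(a)$ for $t\ge0$, where $0\cdot\infty=0$.
We write $|x|^2=x^*x$, and $1$ denotes the unit of the unitization if $A$ has none.
Put
\[\|x\|_\varphi:=\varphi(x^*x)^{1/2},\qquad\Nphi:=\{x\in A:\|x\|_\varphi<\infty\},\qquad K_\varphi:=\{x\in A:\|x\|_\varphi\le1\}.\]
The set $\Nphi$ is a left ideal.
The GNS construction gives a representation $\pi_\varphi$ of $A$ on a Hilbert space $H_\varphi$ and a linear map $\Lambda_\varphi:\Nphi\to H_\varphi$ such that $\|\Lambda_\varphi(x)\|=\|x\|_\varphi$ and $\Lambda_\varphi(ax)=\pi_\varphi(a)\Lambda_\varphi(x)$.
Hence the graph norm $\|x\|_\gr:=\|x\|+\|x\|_\varphi$ on $\Nphi$ satisfies $\|ax\|_\gr\le\|a\|\|x\|_\gr$.
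When $A$ is a von Neumann algebra, we never assume that $\pi_\varphi$ is normal.

Throughout, $\tau$ is either the norm topology of a C$^*$-algebra or the $\sigma$-strong$^*$ topology of a von Neumann algebra.
The $\tau$-continuous linear functionals are the bounded ones in the first case and the normal ones in the second.
Each of them has the form $\langle\sigma(\cdot)\alpha,\beta\rangle$ for a representation $\sigma$, which can be taken normal in the second case; see \cite[Chapters II and III]{Tak02}.

As in \cite{Haa75} and \cite{BC26}, we pass to the graph of $\Lambda_\varphi$ by a standard convexity argument.

\begin{lemma}[Mazur's argument]\label{lem:mazur}
If $x$ is in the $\tau$-closure of $K_\varphi$, then there is $\xi\in H_\varphi$ with $\|\xi\|\le1$ such that $(x,\xi)$ is in the $(\tau\times\mathrm{norm})$-closure of the graph of $\Lambda_\varphi$.
\end{lemma}
\begin{proof}
Take a net $x_i\to x$ in $K_\varphi$ and a weak cluster point $\xi$ of $\Lambda_\varphi(x_i)$.
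Then $\|\xi\|\le1$, and $(x,\xi)$ is in the $(\tau\times\mathrm{weak})$-closure of the graph.
The two product topologies have the same continuous linear functionals, so a linear subspace has the same closure in both.
\end{proof}

\section{Commutative detection}\label{sec:detection}

\begin{lemma}[Local units]\label{lem:units}
Let $\varphi$ satisfy \textup{(1)} of Theorem \ref{thm:C}.
Let $y\in\Nphi$ and $\varepsilon>0$, and let $e,f\in\Nphi$ be self-adjoint with $ef=e$.
Then there are self-adjoint $e',f'\in\Nphi$ such that
\[e'f'=e',\qquad ee'=e,\qquad\|y-ye'\|_\gr<\varepsilon.\]
\end{lemma}
\begin{proof}
Put $k:=f^2+(1-f)y^*y(1-f)$.
Then $ek=e$, and $\varphi(k)<\infty$ because $f$ and $y-yf$ are in $\Nphi$.
With $C:=2+2\|y\|^2$ we have
\[|y|^2\le2|yf|^2+2|y(1-f)|^2\le Ck.\]
For $j\ge1$ let $g_j(t):=\min\{1,(2^jt-1)_+\}$.
Since $g_j(t)^2\le2^jt$, we have $g_j(k)\in\Nphi$.
Also $g_jg_{j+1}=g_j$, and $eg_j(k)=g_j(1)e=e$ because $ek=e$.
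Finally,
\[|y-yg_j(k)|^2\le Ck(1-g_j(k))^2\le C(k-kg_j(k)).\]
The commuting elements $kg_j(k)$ increase to $k$ in norm.
Condition (1), applied to their successive differences, gives $\varphi(kg_j(k))\to\varphi(k)<\infty$.
So $\|y-yg_j(k)\|_\gr\to0$, and we take $e':=g_j(k)$ and $f':=g_{j+1}(k)$ with $j$ large.
\end{proof}

\begin{theorem}[(1)$\Rightarrow$(3) in Theorem \ref{thm:C}]\label{thm:closed}
If $\varphi$ satisfies \textup{(1)} of Theorem \ref{thm:C}, then the graph of $\Lambda_\varphi$ is norm closed.
Consequently $K_\varphi$ is norm closed and $\varphi$ is lower semi-continuous.
\end{theorem}
\begin{proof}
Let $(x,\xi)$ be in the norm closure of the graph.
Starting from $e_0=f_0=0$, we make two choices for each $n\ge1$.
First choose $x_n\in\Nphi$ with
\[(1+\|e_{n-1}\|_\gr)\|x-x_n\|+\|\xi-\Lambda_\varphi(x_n)\|\le2^{-n}.\]
Then use Lemma \ref{lem:units} to choose self-adjoint $e_n,f_n\in\Nphi$ with
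\[e_nf_n=e_n,\qquad e_{n-1}e_n=e_{n-1},\qquad\|x_n-x_ne_n\|_\gr\le2^{-n}.\]
Put $u_n:=e_n-e_{n-1}$ and
\[c_n:=xe_{n-1}+x_nu_n\in\Nphi.\]
Since $c_n-x_n=(x-x_n)e_{n-1}-(x_n-x_ne_n)$, the two choices give
\begin{equation}\label{eq:approx}
\|x-c_n\|+\|\xi-\Lambda_\varphi(c_n)\|\le2^{1-n}.
\end{equation}
Hence the differences
\[d_n:=c_{n+1}-c_n=(x-x_n)u_n+x_{n+1}u_{n+1}\]
satisfy $\|d_n\|_\gr\le3\cdot2^{-n}$.

By induction $e_ie_j=e_i$ for $i<j$, so $u_iu_j=0$ for $j\ge i+2$.
Therefore $d_nd_m^*=0$, and so $|d_n|^2|d_m|^2=0$, for $m\ge n+3$.
Thus the norm convergent series
\[h:=\sum_{n\ge1}2^n|d_n|^2\]
splits, according to $n$ modulo $3$, into three series of mutually orthogonal positive elements.
Applying (1) to each of them, we get
\[\varphi(h)=\sum_{n\ge1}2^n\|d_n\|_\varphi^2\le9.\]
The Cauchy--Schwarz inequality, checked on vectors in a faithful representation, gives
\[|x-c_m|^2=\Bigl|\sum_{n\ge m}d_n\Bigr|^2\le\Bigl(\sum_{n\ge m}2^{-n}\Bigr)\sum_{n\ge m}2^n|d_n|^2\le2^{1-m}h.\]
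So $\|x-c_m\|_\varphi\to0$.
It follows that $x\in\Nphi$ and, by \eqref{eq:approx}, that $\Lambda_\varphi(x)=\lim_m\Lambda_\varphi(c_m)=\xi$.

Lemma \ref{lem:mazur} now shows that $K_\varphi$ is norm closed.
As the square root is norm continuous, the set $\{a\in A_+:\varphi(a)\le1\}$ is closed too, and $\varphi$ is lower semi-continuous by homogeneity.
\end{proof}

We turn to von Neumann algebras.
The next lemma is a weak form of the non-commutative Egorov theorem (see \cite{Sai67} and \cite[II.4.13]{Tak02}), and we include a proof.

\begin{lemma}[Egorov]\label{lem:egorov}
Let $\omega$ be a normal state on a von Neumann algebra $M$, and let $q$ be a projection with $\omega(q)=1$.
If $w_n\in M$ satisfy $\omega(w_nw_n^*)\le4^{-n}$ for $n\ge1$, then $\|pw_n\|\to0$ for some non-zero projection $p\le q$.
\end{lemma}
\begin{proof}
Put $t_n:=q+\sum_{k=1}^n2^kqw_kw_k^*q$, so that $\omega(t_n)\le2$.
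The inverses $t_n^{-1}$, taken in $qMq$, decrease to some $b\ge0$.
By Cauchy--Schwarz, $1\le\omega(t_n)\omega(t_n^{-1})$, whence $\omega(b)\ge1/2$.
So $p:=1_{[1/4,\infty)}(b)\le q$ is non-zero.
From $p\le4b\le4t_n^{-1}$ we get
\[2^n\|pw_n\|^2\le\|pt_np\|=\|t_n^{1/2}pt_n^{1/2}\|\le4.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:normal}
Suppose that a weight $\varphi$ on a von Neumann algebra $M$ is norm lower semi-continuous, and that $\varphi(\sum_jp_j)=\sum_j\varphi(p_j)$ for every orthogonal family of projections.
Then $K_\varphi$ is $\sigma$-strongly$^*$ closed, and $\varphi$ is normal.
\end{theorem}
\begin{proof}
Let $x$ be in the $\sigma$-strong$^*$ closure of $K_\varphi$, and take $\xi$ as in Lemma \ref{lem:mazur}.
For $\delta>0$, the step function $s:=\delta\lfloor|x|/\delta\rfloor$ of $|x|$ has finite spectrum.
By the polar decomposition and Borel functional calculus, $s=zx$ for a contraction $z\in M$.
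Put $\eta:=\pi_\varphi(z)\xi$.
Then $\|\eta\|\le1$, and $(s,\eta)$ is also in the closure of the graph of $\Lambda_\varphi$.

We claim that every non-zero projection $q$ dominates a non-zero projection $p$ such that
\begin{equation}\label{eq:good}
\varphi(sps)\le\|\pi_\varphi(p)\eta\|^2.
\end{equation}
Take a normal state $\omega$ with $\omega(q)=1$, and choose $y_n\in\Nphi$ with $\omega((y_n-s)(y_n-s)^*)\le4^{-n}$ and $\Lambda_\varphi(y_n)\to\eta$.
Lemma \ref{lem:egorov} gives a non-zero $p\le q$ such that $py_n\to ps$ in norm.
Norm lower semi-continuity then proves the claim:
\[\varphi(sps)\le\liminf_n\varphi(y_n^*py_n)=\lim_n\|\pi_\varphi(p)\Lambda_\varphi(y_n)\|^2=\|\pi_\varphi(p)\eta\|^2.\]

Write $s=\sum_k\lambda_kq_k$ with finitely many orthogonal projections $q_k$.
By the claim and Zorn's lemma, each $q_k$ is a sum of orthogonal projections $p_{kj}$ satisfying \eqref{eq:good}.
Note that $sp_{kj}s=\lambda_k^2p_{kj}$, and that the projections $\pi_\varphi(p_{kj})$ are mutually orthogonal.
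Additivity on projections and Bessel's inequality give
\[\varphi(s^2)=\sum_{k,j}\lambda_k^2\varphi(p_{kj})\le\sum_{k,j}\|\pi_\varphi(p_{kj})\eta\|^2\le\|\eta\|^2\le1.\]
As $\delta\to0$ we have $s^2\to x^*x$ in norm, so $\varphi(x^*x)\le1$.
Thus $K_\varphi$ is closed.

If $a_i\uparrow a$ in $M_+$, then $a_i^{1/2}\to a^{1/2}$ $\sigma$-strongly$^*$.
So $\sup_i\varphi(a_i)\le1$ implies $\varphi(a)\le1$, and normality follows by homogeneity.
\end{proof}

\begin{corollary}[Haagerup's Problem 1.11]\label{cor:haagerup}
If $\varphi$ satisfies \textup{(1)} of Theorem \ref{thm:W}, then $K_\varphi$ is $\sigma$-strongly$^*$ closed and $\varphi$ is normal.
This applies in particular when the restriction of $\varphi$ to each commutative von Neumann subalgebra is normal.
\end{corollary}
\begin{proof}
Norm summable families are $\sigma$-weakly summable, so $\varphi$ is norm lower semi-continuous by Theorem \ref{thm:closed}.
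Orthogonal projections commute, so the other hypothesis of Theorem \ref{thm:normal} holds as well.
For the last sentence, observe that a commuting family in $M_+$ generates a commutative von Neumann subalgebra, and that its sum is the supremum of its finite partial sums.
\end{proof}

\section{Suprema of positive functionals}\label{sec:suprema}

It remains to pass from the closedness of $K_\varphi$ to condition (4).
The functional $\omega$ constructed below is the parallel sum of $\varphi$ and a vector functional.
Parallel sums go back to Anderson and Duffin \cite{AD69}, and Ando \cite{And76} used them to approximate positive operators from below.
Their construction by an orthogonal projection in a direct sum is also known; see \cite{Tar15}.

\begin{lemma}[Separation]\label{lem:separation}
If $K_\varphi$ is $\tau$-closed, then $\varphi$ is the pointwise supremum of the $\tau$-continuous positive linear functionals it dominates.
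\end{lemma}
\begin{proof}
By homogeneity, it suffices to find, for each $x\notin K_\varphi$, such a functional $\omega$ with $\omega(x^*x)>1$.
The set $K_\varphi$ is closed, convex and balanced, so the Hahn--Banach theorem gives a $\tau$-continuous linear functional $f$ with $|f|\le1$ on $K_\varphi$ and $|f(x)|>1$.
By the first property, there is $\zeta\in H_\varphi$ with $\|\zeta\|\le1$ such that $f(y)=\langle\Lambda_\varphi(y),\zeta\rangle$ for $y\in\Nphi$.
Write also $f=\langle\sigma(\cdot)\alpha,\beta\rangle$ as in the preliminaries, and rescale $\alpha$ and $\beta$ so that $1+\|\beta\|^2<|f(x)|^2$.

The subspace
\[G:=\{(\Lambda_\varphi(y),\sigma(y)\alpha):y\in\Nphi\}\subset H_\varphi\oplus H_\sigma\]
is invariant under $\pi_\varphi\oplus\sigma$, so the projection $P$ onto $G^\perp$ commutes with this representation.
Let $\omega$ be the vector functional of $\pi_\varphi\oplus\sigma$ at $P(0,\alpha)$.
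For every $y$ in the algebra,
\[\omega(y^*y)=\|P(0,\sigma(y)\alpha)\|^2\le\|\sigma(y)\alpha\|^2,\]
so $\omega$ is normal if $\sigma$ is.
For $y\in\Nphi$ we have $P(0,\sigma(y)\alpha)=-P(\Lambda_\varphi(y),0)$, so $\omega\le\varphi$.
Finally, the two expressions for $f$ show that $(-\zeta,\beta)\in G^\perp$.
Hence
\[|f(x)|^2=|\langle P(0,\sigma(x)\alpha),(-\zeta,\beta)\rangle|^2\le(1+\|\beta\|^2)\,\omega(x^*x),\]
and $\omega(x^*x)>1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:W}]
Assume (1).
Then $K_\varphi$ is $\tau$-closed, by Theorem \ref{thm:closed} in the first case and by Corollary \ref{cor:haagerup} in the second, and Lemma \ref{lem:separation} gives (4).
Conversely, a supremum of continuous functions is lower semi-continuous, and a monotone lower semi-continuous function preserves limits of increasing nets.
Applying this to nets of finite partial sums, we get (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) in Theorem \ref{thm:C} and (4)$\Rightarrow$(3)$\Rightarrow$(2.5)$\Rightarrow$(2)$\Rightarrow$(1) in Theorem \ref{thm:W}.
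\end{proof}

\end{document}
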